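\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cl}{\operatorname{cl}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Theorem}{Theorem}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{On sharp supersaturation in the Erd\H{o}s--S\'os problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho(\ell)$ be the least number of pairs with intersection of size exactly $t$ in a family of $\ell$ sets from $\binom{[n]}{k}$. For fixed $k,t$ and $\ell$ far above the Erd\H os--S\'os extremal function, Kupavskii and Shubin showed that $\rho(\ell)$ has order $\ell^2/n^t$. We find the leading constant for all $k>t\ge1$ and all such $\ell$ whose order of growth lies strictly between two consecutive integer powers of $n$. The constant is given by the square of a partial Vandermonde sum and changes at each power of $n$. None of the ranges in this result can be enlarged. We also prove a removal lemma, and use it to extend the results of Kupavskii and Shubin near the extremal function to the missing case $k=2t+2$.
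\end{abstract}

\section{Introduction}
We write $[n]=\{1,\ldots,n\}$, and $\binom Xk$ stands for the family of all $k$-element subsets ($k$-sets) of $X$. Throughout the paper, the integers $k>t\ge1$ are fixed, $n\to\infty$, and
$$b=k-t-1.$$
Both $f\ll g$ and $g\gg f$ mean that $f=o(g)$.

A family is {\it $t$-avoiding} if no two of its members share exactly $t$ elements. The Erd\H os--S\'os problem asks how large a $t$-avoiding subfamily of $\binom{[n]}k$ can be. Equivalently, it asks for the independence number $\alpha$ of the generalized Johnson graph $G(n,k,t)$, in which two $k$-subsets of $[n]$ are adjacent when their intersection has size $t$. For fixed $k$, the central result is the following.

\begin{Theorem}[Frankl and F\"uredi, \cite{FF}]\label{thmff}
We have $\alpha=\Theta(n^{\max\{t,b\}})$. If $k\ge2t+2$ and $n$ is large, then $\alpha=\binom{n-t-1}{b}$.
\end{Theorem}

Our subject is the corresponding supersaturation problem. Let $\rho(\ff)$ be the number of edges that $\ff\subset\binom{[n]}k$ spans in $G(n,k,t)$, and let $\rho(\ell)$ be the minimum of $\rho(\ff)$ over all families of size $\ell$. It is convenient to normalize this function by putting
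$$\gamma(\ell)=\frac{2\binom nt\rho(\ell)}{\ell^2},\qquad\text{so that}\qquad \rho(\ell)=(1+o(1))\cdot\frac{\ell^2}{n^t}\cdot\frac{t!}2\cdot\gamma(\ell).$$

A random family gives $\gamma(\ell)\le\binom kt^2$, and this is asymptotically tight for $\ell\gg n^{k-1}$, see Shubin \cite{YS}. Shubin \cite{YS2} also found the order of magnitude of $\rho(\ell)$ for $\ell\gg n^{k-2}$. Much of the literature concerns the graph $G(n,3,1)$. There the asymptotics is still unknown for general $\ell\sim cn^2$, although for integer $2c$ it follows from a construction of Dubinin, Neustroeva, Raigorodskii and Shubin \cite{DNRS} and a recent spectral bound of Cherkashin and Shubin \cite{CS}.

The work closest to ours is that of Kupavskii and Shubin \cite{KS}. They found the order of magnitude of $\rho(\ell)$ for all $\ell\gg\alpha$ and, when $k\ge2t+3$, for all $\ell>\alpha$. The best general bounds on the constant that we know of are their lower bound and an earlier upper bound of Shubin.

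\begin{Theorem}[\cite{KS}, \cite{YS}]\label{thmks}
Let $k\ge2t+1$ and $\ell\gg n^b$. Then $\gamma(\ell)\ge1-o(1)$. If also $\ell\ll n^{b+1}$, then $\gamma(\ell)\le\binom bt^2+o(1)$.
\end{Theorem}

These two bounds meet only for $k=2t+1$. We close the gap for all $k$. We also find the constant between any two higher consecutive powers of $n$, and we do not need the assumption $k\ge 2t+1$.

\subsection{Results}

For an integer $j$ with $\max\{t,b\}\le j\le k-1$, define
$$c_j=\sum_{s=0}^{j-b}\binom{t+1}{s}\binom{b}{t-s}.$$
This is the number of $t$-subsets of $[k]$ with at most $j-b$ elements in $[t+1]$. The sequence $c_j$ is strictly increasing and ends with $c_{k-1}=\binom kt$. Here is our main result.

\begin{Theorem}\label{thmmain}
Fix integers $k>t\ge1$ and $j$ with $\max\{t,b\}\le j\le k-1$. Let $\ell\gg n^j$ and, if $j\le k-2$, let $\ell\ll n^{j+1}$. Then
$$\rho(\ell)=(1+o(1))\cdot\frac{\ell^2}{n^t}\cdot\frac{t!}{2}\cdot c_j^2.$$
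\end{Theorem}

By Theorem~\ref{thmff}, the first of these ranges starts at $\ell\gg\alpha$. For $k\ge2t+1$ we have $c_b=\binom bt$, so the upper bound in Theorem~\ref{thmks} is the correct one. As an example, take $k=7$ and $t=2$. Then $\gamma(\ell)$ tends to $36$ for $n^4\ll\ell\ll n^5$, to $324$ for $n^5\ll\ell\ll n^6$, and to $441$ for $\ell\gg n^6$.

The next theorem shows that the conditions on $\ell$ in Theorem~\ref{thmmain} are also necessary for its conclusion.

\begin{Theorem}\label{thmwin}
Fix integers $k>t\ge1$ and $j$ with $\max\{t,b\}\le j\le k-1$.
\begin{itemize}
\item[(i)] If $\ell/n^j$ is bounded, then $\limsup\gamma(\ell)<c_j^2$.
\item[(ii)] If $j\le k-2$ and $\ell/n^{j+1}$ is bounded away from zero, then $\liminf\gamma(\ell)>c_j^2$.
\item[(iii)] If $\ell\sim\frac{\lambda}{t+1}\binom nt\binom nb$ for a fixed positive integer $\lambda$, then $\gamma(\ell)\to\binom kt^2-\frac{(t+1)^2}{\lambda}$.
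\end{itemize}
\end{Theorem}

For $k=3$ and $t=1$, part (iii) is the result of \cite{DNRS,CS} mentioned above. Apart from (iii), we do not determine the constant inside the transition windows $\ell=\Theta(n^j)$, $j\le k-1$. This problem remains open.

We now pass to $\ell$ close to $\alpha$. Let $\partial^{(s)}(\ff)$ be the family of $s$-sets that lie in some member of $\ff$. Our method gives the following removal lemma. For disjoint pairs, lemmas of this kind were proved in \cite{DT,FR}.

\begin{Theorem}\label{thmrem}
For all $k>t\ge1$ and $\varepsilon>0$ there is $\delta>0$ such that every nonempty $\ff\subset\binom{[n]}k$ with $\rho(\ff)\le\delta|\ff|^2/|\partial^{(t)}(\ff)|$ has a $t$-avoiding subfamily of size at least $(1-\varepsilon)|\ff|$. Consequently, $\liminf\gamma(\ell)>0$ if and only if $\liminf\ell/\alpha>1$.
\end{Theorem}

\begin{Theorem}\label{thmnear}
Let $k\ge2t+2$ and $\ell=\binom{n-t-1}{b}+r$, where $1\le r\ll n^b$. Then $\rho(\ell)=\Theta(rn^{b-t})$. If $r\ll n^{b-t}$, then $\rho(\ell)=r\binom kt\binom{n-k-t-1}{b-t}$ for large $n$.
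\end{Theorem}

For $k\ge2t+3$, Theorem~\ref{thmnear} and the last assertion of Theorem~\ref{thmrem} were proved in \cite{KS}. The proofs there use a structural lemma from \cite{FF} that requires $k\ge2t+3$.

Section~\ref{sec2} contains the tools and an outline of the arguments. Theorem~\ref{thmmain} is proved in Section~\ref{sec3}, Theorem~\ref{thmwin} in Section~\ref{sec4}, and Theorems~\ref{thmrem} and~\ref{thmnear} in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

From now on, $n$ is large, and the constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$.

\begin{Claim}\label{mono}
(i) The function $\gamma$ is nondecreasing and does not exceed $\binom kt^2$.\\
(ii) If $\ell\le\frac12\binom nk$, then $\rho(\ell+1)\le\rho(\ell)+O(\ell/n^t)$.
\end{Claim}

\begin{proof}
For $\ell<\ell'$, a random $\ell$-element subfamily of an optimal family of size $\ell'$ shows that $\rho(\ell)\le\frac{\ell(\ell-1)}{\ell'(\ell'-1)}\rho(\ell')\le(\ell/\ell')^2\rho(\ell')$. At $\ell=\binom nk$, the value of $\gamma$ is $\binom kt^2\binom{n-k}{k-t}/\binom{n-t}{k-t}$. This gives (i). Since $G(n,k,t)$ has degree $O(n^{k-t})$, an average vertex outside a family of size $\ell\le\frac12\binom nk$ has $O(\ell/n^t)$ neighbors in it. This gives (ii).
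\end{proof}

A {\it closure system} on a finite set $V$ is a family of subsets of $V$, called {\it closed} sets, that contains $V$ and is closed under intersection. The {\it closure} $\cl(S)$ is the smallest closed set containing $S$. We say that $S$ is {\it generating} if $\cl(S)=V$. The following property will be central:
\begin{equation}\tag{$*$}\label{star}
\text{if a $t$-set $T$ is not closed, then no $t$-subset of $\cl(T)$ is closed.}
\end{equation}

Frankl and F\"uredi \cite{FF} used the next result to find one closed $t$-set in a closure system. We will use it to count such sets. We include the short known proof.

\begin{Lemma}[Frankl and Katona, \cite{FK}]\label{lemfk}
Let $A_1,\ldots,A_m$ be subsets of a finite set $Y$, not necessarily distinct. If $|\bigcap_{i\in J}A_i|\ne|J|-1$ for every nonempty $J\subset[m]$, then $m\le|Y|$.
\end{Lemma}

\begin{proof}
All $A_i$ are nonempty. We use induction on $|Y|$. Let $m_y$ be the number of indices $i$ with $y\in A_i$. If $y\in A_i$, then the sets $(A_h\cap A_i)-y$ with $h\ne i$ and $y\in A_h$ satisfy the assumption inside $A_i-y$. Hence $m_y\le|A_i|$, and
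$m=\sum_i\sum_{y\in A_i}1/|A_i|\le\sum_i\sum_{y\in A_i}1/m_y\le|Y|$.
\end{proof}

Next, we attach a closure system to almost every member of an arbitrary family. It plays the role of the intersection structure in F\"uredi's theorem \cite{F} and in its quantitative version due to Jiang and Longbrake (see \cite[Theorem 8]{KS}). Ours is defined by the degrees in the whole family, which lets us avoid losing constant factors.

Let $\ff\subset\binom{[n]}k$ have size $\ell\ge1$. Denote by $d(S)$ the number of members of $\ff$ containing $S$, and by $\deg F$ the number of neighbors of $F$ in $\ff$. Take a parameter $K\ge2k$ and put $K^*=K^{4^{3^k}}$. We call $F\in\ff$ {\it regular} if, for all $A,B,S\subset F$,
\begin{align}
d(A)\,d(B)&\le K\,d(A\cup B)\,d(A\cap B),\label{r1}\\
d(S)&\ge\frac{\ell}{K\,|\partial^{(|S|)}(\ff)|}.\label{r2}
\end{align}
Condition \eqref{r1} is a pointwise form of the submodularity of entropy.

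\begin{Claim}\label{regular}
All but $O(\ell/K)$ members of $\ff$ are regular.
\end{Claim}

\begin{proof}
Grouping the pairs $(A,B)$ by $S=A\cap B$ and using $\sum_{A\supset S}d(A)\le2^kd(S)$, we get
$$\sum_{F\in\ff}\sum_{A,B\subset F}\frac{d(A)d(B)}{d(A\cup B)d(A\cap B)}=\sum_{A,B:\ d(A\cup B)>0}\frac{d(A)d(B)}{d(A\cap B)}\le\sum_S4^kd(S)=8^k\ell.$$
So \eqref{r1} fails for at most $8^k\ell/K$ members. For each $s$, the $s$-sets that violate \eqref{r2} lie in at most $\ell/K$ members altogether.
\end{proof}

Let $F$ be regular. There are at most $3^k$ ratios $d(S)/d(S')$ with $S\subset S'\subset F$. Thus, among the numbers $K^{4^s}$, $0\le s\le3^k$, we can fix $L=L(F)$ such that none of these ratios lies in $(L,L^4]$. Note that $K\le L\le K^*$. We say that $S\subset F$ is {\it closed in $F$} if
$$d(S)>L\,d(S+x)\quad\text{for all }x\in F\setminus S.$$
By the choice of $L$, these inequalities then hold with $L^4$ in place of $L$.

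\begin{Lemma}\label{closure}
Let $F$ be regular. The sets closed in $F$ form a closure system on $F$ with the following properties.\\
(a) For every $S\subset F$ we have $d(S)\le L\,d(\cl(S))$. In particular, if $S$ is generating, then $d(S)\le K^*$ and $\ell\le KK^*n^{|S|}$.\\
(b) If $T$ is closed, then at least $(1-k/K)d(T)$ members of $\ff$ meet $F$ exactly in $T$.\\
(c) If $\deg F\le K\ell/n^t$, then \eqref{star} holds.
\end{Lemma}

\begin{proof}
The set $F$ is closed. Let $A,B$ be closed, $S=A\cap B$ and $x\in F\setminus S$, say $x\notin A$. Applying \eqref{r1} to $A$ and $S+x$, we get
$$\frac{d(S)}{d(S+x)}\ge\frac{d(A)}{K\,d(A+x)}>\frac{L^4}K\ge L.$$
So $S$ is closed.

(a) Take a maximal $S'$ with $S\subset S'\subset F$ and $d(S)\le L\,d(S')$. If $S'$ is not closed, then $d(S)/d(S'+x)\le L^2$ for some $x\in F\setminus S'$. By the choice of $L$, this ratio is at most $L$, contrary to maximality. Hence $\cl(S)\subset S'$ and $d(\cl(S))\ge d(S')$. The second assertion follows from $d(F)=1$ and \eqref{r2}.

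(b) Each $x\in F\setminus T$ lies in fewer than $d(T)/K$ of the members containing $T$.

(c) Suppose that a $t$-set $T$ is not closed, while a $t$-set $T'\subset\cl(T)$ is. Then $T'\ne\cl(T)$, so (a) and \eqref{r2} give
$$d(T')>L^4d(\cl(T))\ge L^3d(T)\ge K^2\ell/n^t.$$
By (b), $\deg F\ge d(T')/2>K\ell/n^t$.
\end{proof}

Finally, we state the known results that we use without proof.
\begin{itemize}
\item (R\"odl \cite{R}.) For fixed $0\le i\le t$ there is $\cP\subset\binom{[n]}{t+1}$ with $|\cP|\sim\binom ni/\binom{t+1}i$ such that each $i$-set lies in at most one member of $\cP$. This is trivial for $i\le1$.
\item (Delsarte \cite{D}.) The eigenvalues of $G(n,k,t)$ are
\begin{equation}\label{eig}
\theta_h=\sum_s(-1)^s\binom hs\binom{k-h}{k-t-s}\binom{n-k-h}{k-t-s},\qquad0\le h\le k.
\end{equation}
\item (Frankl and F\"uredi \cite[Theorem 5.1]{FF}.) If $k\ge2t+1$ and $\cG\subset\binom{[n]}k$ is $t$-avoiding, then
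\begin{equation}\label{ffshadow}
|\partial^{(b)}(\cG)|=\Omega(|\cG|).
\end{equation}
\item (The Kruskal--Katona theorem in the form of Lov\'asz \cite[13.31]{Lov}.) If $b\ge t$ and $\cR\subset\binom{[n]}b$ has size $\binom yb$ for a real $y\ge b$, then $|\partial^{(t)}(\cR)|\ge\binom yt$. Since $\frac{y-s}{n-s}$ does not increase with $s$, this implies
\begin{equation}\label{kk}
\frac{|\partial^{(t)}(\cR)|}{\binom nt}\ge\left(\frac{|\cR|}{\binom nb}\right)^{t/b}.
\end{equation}
\end{itemize}
Only the first of these is needed for Theorem~\ref{thmmain}, and only for the upper bound.

\subsection{Sketch of the proofs}

By Lemma~\ref{closure}(b), a $t$-set $T$ that is closed in $F$ supplies about $d(T)$ edges at $F$. If almost every member of $\ff$ has at least $c$ closed $t$-sets, then the Cauchy--Schwarz inequality gives $\gamma(\ell)\ge c^2-o(1)$. When $\ell\gg n^j$, the closure system of a typical member satisfies \eqref{star} and has no generating set of size $j$. The main step is to show that these two facts force $c_j$ closed $t$-sets. For the upper bound, we take sets containing one of many $(t+1)$-element centers, and choose the centers so that they have small intersections.

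Theorem~\ref{thmwin} comes from the second-order term in this construction and from the case of equality in the main step. For Theorem~\ref{thmrem}, we show that every neighbor of a typical member has large degree. Theorem~\ref{thmnear} then reduces to a stability statement for $t$-avoiding families.

\section{Proof of Theorem \ref{thmmain}}\label{sec3}

\subsection{Counting closed sets}

In this subsection, we consider an arbitrary closure system on a $k$-set $V$. We first bound the number of non-closed $t$-sets in one interval of $2^V$.

\begin{Lemma}\label{leaf}
Let $V=P\sqcup B\sqcup X$ with $|X|=q\le b$. Suppose that $v\notin\cl((P\cup B)-v)$ for all $v\in B$. Then at most $\binom b{b+1-q}$ of the $t$-sets $T$ with $P\subset T\subset P\cup B$ are not closed. If this bound is attained and $|B|=b>q$, then $V-v$ is closed for all $v\in B$.
\end{Lemma}

\begin{proof}
Put $a=b+1-q\ge1$. For $v\in B$ and $x\in X$, define
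$$H_v=\cl((P\cup B)-v),\qquad B_x=\{v\in B:x\in H_v\}.$$
Let $T$ be a $t$-set with $P\subset T\subset P\cup B$, and put $E(T)=\cl(T)\setminus T$. The set $B\setminus T$ has $a$ elements and determines $T$. For $v\in B\setminus T$ we have $\cl(T)\subset H_v$ and $v\notin H_v$. Therefore $E(T)\subset X$, and $B\setminus T\subset B_x$ for all $x\in E(T)$.

Fix $x\in E(T)$. For $v\in B_x\cap T$, put $A_v=(H_v\cap E(T))-x$. For every nonempty $J\subset B_x\cap T$, the set
$$\cl(T)\cap\bigcap_{v\in J}H_v=(T\setminus J)\sqcup\{x\}\sqcup\bigcap_{v\in J}A_v$$
is a closed subset of $\cl(T)$. Here we use the standing assumption of this subsection, which is part of the hypothesis of both of its lemmas: \emph{the closure system satisfies \eqref{star}}. Since $T$ is not closed, the displayed set does not have size $t$. That is, $|\bigcap_{v\in J}A_v|\ne|J|-1$. Lemma~\ref{lemfk} gives $|B_x\cap T|\le|E(T)|-1$, and so
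$$1\le|B_x|-a+1\le|E(T)|\le q.$$
In particular, $|B_x|\le b$.

Let $X'\subset X$ be the union of all $E(T)$. Each $x\in X'$ lies in $E(T)$ for at most $\binom{|B_x|}a$ sets $T$. Hence the number of non-closed sets $T$ is
$$\sum_{x\in X'}\ \sum_{T:\ x\in E(T)}\frac1{|E(T)|}\le\sum_{x\in X'}\frac{\binom{|B_x|}a}{|B_x|-a+1}=\sum_{x\in X'}\frac1a\binom{|B_x|}{a-1}\le\frac qa\binom b{a-1}=\binom ba.$$
If $|B|=b>q$, then $a\ge2$, and equality forces $B_x=B$ for all $x\in X$. This means that $H_v=V-v$ for all $v\in B$.
\end{proof}

We now split $\binom Vt$ into such intervals by a deletion--contraction argument, of the kind used for basis activities in matroids.

\begin{Lemma}\label{key}
Let $\max\{t,b\}\le j\le k-1$. Suppose that \eqref{star} holds and every generating set has more than $j$ elements. Then there are at least $c_j$ closed $t$-sets. If there are exactly $c_j$ of them and $j\le k-2$, then some generating $(j+1)$-set contains a non-closed $t$-set.
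\end{Lemma}

\begin{proof}
Put $q_0=k-1-j$, so that $q_0\le\min\{t,b\}$. Call a pair $(P,X)$ of disjoint subsets of $V$ {\it admissible} if $V\setminus X$ is generating and $|P|+|X|\le t+1$. For such a pair, $|X|\le q_0$. Let $N(P,X)$ be the number of non-closed $t$-sets that contain $P$ and avoid $X$. We claim that every admissible pair with $|P|=p$ and $|X|=q$ satisfies
\begin{equation}\label{ind}
N(P,X)\le f(p,q):=\sum_{h=0}^{q_0-q}\binom{t+1-p-q}h\binom b{b+1-q-h}.
\end{equation}
We use downward induction on $p+q$. Put $B=V\setminus(P\cup X)$. Note that the term with $h=0$ equals $\binom b{b+1-q}$.

If $p+q=t+1$, then $|B|=b$, and only $\binom b{b+1-q}$ of all $t$-sets contain $P$ and avoid $X$. So let $p+q\le t$. If $v\notin\cl((P\cup B)-v)$ for all $v\in B$, then \eqref{ind} follows from Lemma~\ref{leaf}. Otherwise, take $v\in B$ with $v\in\cl((P\cup B)-v)$. Both $(P+v,X)$ and $(P,X+v)$ are admissible, and Pascal's rule gives
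\begin{equation}\label{split}
N(P,X)=N(P+v,X)+N(P,X+v)\le f(p+1,q)+f(p,q+1)=f(p,q).
\end{equation}
This proves \eqref{ind}.

The number $f(0,0)$ counts the $(b+1)$-subsets of $[k]$ with at most $q_0$ elements in $[t+1]$. Their complements are the $t$-sets with at least $t+1-q_0=j-b+1$ elements in $[t+1]$. Thus $N(\emptyset,\emptyset)\le f(0,0)=\binom kt-c_j$, as required.

Suppose that equality holds and $q_0\ge1$. Start from $(\emptyset,\emptyset)$ and pass from $(\emptyset,X)$ to $(\emptyset,X+v)$, as in \eqref{split}, for as long as possible. Each step preserves equality in \eqref{ind}. We stop at a pair $(\emptyset,X)$ with $|X|=q\le q_0\le t$ to which Lemma~\ref{leaf} applies, and so
$$f(0,q)=N(\emptyset,X)\le\binom b{b+1-q}.$$
If $q<q_0$, then the term of $f(0,q)$ with $h=1$ is positive, which is impossible. So $q=q_0$, and the generating $(j+1)$-set $V\setminus X$ contains $\binom b{b+1-q_0}>0$ non-closed $t$-sets.
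\end{proof}

\subsection{The lower bound}\label{sec32}

Let $\ell\gg n^j$, and take a family $\ff$ of size $\ell$ with $\rho(\ff)=\rho(\ell)$. Fix a large $K$. Call $F\in\ff$ {\it good} if it is regular and $\deg F\le K\ell/n^t$. By Claim~\ref{mono}(i), the average degree in $\ff$ is $O(\ell/n^t)$. Together with Claim~\ref{regular}, this shows that all but $O(\ell/K)$ members are good.

For large $n$ we have $\ell>KK^*n^j$. By Lemma~\ref{closure}(a) and (c), Lemma~\ref{key} then applies to each good set. For $T\in\binom{[n]}t$, let $d^*(T)\le d(T)$ be the number of good sets in which $T$ is closed. We get
\begin{equation}\label{first}
\sum_Td^*(T)\ge(1-O(1/K))\,c_j\ell.
\end{equation}
By Lemma~\ref{closure}(b) and the Cauchy--Schwarz inequality,
\begin{equation}\label{second}
\frac{2\rho(\ff)}{1-k/K}\ge\sum_Td^*(T)d(T)\ge\sum_Td^*(T)^2\ge\frac{\left(\sum_Td^*(T)\right)^2}{\binom nt}.
\end{equation}
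Hence $\gamma(\ell)\ge c_j^2-O(1/K)$ for large $n$. Since $K$ is arbitrary, $\liminf\gamma(\ell)\ge c_j^2$.

\subsection{The construction}

Put $i=j-b$, so that $0\le i\le t$ and $t-i\le b$. Define
$$m_j=\frac{\binom ni\binom nb}{\binom{t+1}i}=\Theta(n^j),\qquad\Delta=\binom{t+1}i\binom b{t-i},\qquad\kappa_j=\frac{\Delta^2}{\binom ti}>0.$$

\begin{Lemma}\label{constr}
Let $\lambda=\lambda(n)\ll n$ be a positive integer, and let $\ell\le(1+o(1))\lambda m_j$. Then $\gamma(\ell)\le c_j^2-\kappa_j/\lambda+o(1)$.
\end{Lemma}

\begin{proof}
Take the family $\cP$ from R\"odl's theorem. For $s\le i$, each $s$-set lies in at most
\begin{equation}\label{packdeg}
\binom{n-s}{i-s}\Big/\binom{t+1-s}{i-s}\sim|\cP|\binom{t+1}s\Big/\binom ns
\end{equation}
of its members. Let $\cP_1,\ldots,\cP_\lambda$ be the images of $\cP$ under independent uniformly random permutations of $[n]$. We call their members {\it centers}, and regard centers from different copies as different even if they coincide as sets. Let $\ff$ consist of the $k$-sets that contain one center and have at most $i$ elements in each of the other centers. Since $i\le t$, a member of $\ff$ contains exactly one center.

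We first estimate $|\ff|$. For each $a\in[\lambda]$, there are $m=|\cP|\binom{n-t-1}b\sim m_j$ pairs $(C,F)$ with $C\in\cP_a$ and $C\subset F\in\binom{[n]}k$. Fix $C\in\cP_a$. Any other $C'\in\cP_a$ meets $C$ in some number $s<i$ of elements. By \eqref{packdeg}, there are $O(n^{i-s})$ such $C'$ for each $s$. Each of them has more than $i$ elements in an $O(n^{s-i-1})$ fraction of the $k$-sets $F\supset C$. So the centers of $\cP_a$ exclude an $O(1/n)$ fraction of these sets. Moreover, a fixed $k$-set has more than $i$ elements in some center of another copy with probability $O(\lambda|\cP|n^{-i-1})=O(\lambda/n)$. Thus $\mathbb E|\ff|\ge(1-o(1))\lambda m$. As $|\ff|\le\lambda m$ always holds, we have $|\ff|\sim\lambda m$ with probability $1-o(1)$.

Now we count the edges. An {\it $a$-flag on $T$} is a triple $(C,F,T)$ with $C\in\cP_a$, $|F|=k$, $|T|=t$, $C\cup T\subset F$ and $|C\cap T|\le i$. Let $w_a(T)$ be the number of $a$-flags on $T$. By the definition of $c_j$, we have $\sum_Tw_a(T)=c_jm$. Suppose that $F,F'\in\ff$ meet in a $t$-set $T$. Their centers $C,C'$ have size $t+1$, so they are different. Hence $|C\cap T|\le|C\cap F'|\le i$, and likewise $|C'\cap T|\le i$. Therefore $2\rho(\ff)$ is at most the number of ordered pairs of flags on a common $t$-set that have different centers.

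For $a\ne a'$, symmetry and independence give
$$\mathbb E\sum_Tw_a(T)w_{a'}(T)=c_j^2m^2\Big/\binom nt.$$

Consider pairs of $a$-flags. If $|C\cap T|=s$, then the number of $k$-sets containing $C\cup T$ is
\begin{equation}\label{ext}
\binom{n-2t-1+s}{b-t+s}=(1+o(1))\frac{\binom nb\binom b{t-s}\binom ns}{\binom ts\binom nt}.
\end{equation}
Multiply \eqref{packdeg} by \eqref{ext} and by the number $\binom ts$ of choices for $C\cap T$, and sum over $s\le i$. This gives $w_a(T)\le(1+o(1))c_jm/\binom nt$ for all $T$, and so
$$\sum_Tw_a(T)^2\le(c_j^2+o(1))\,m^2\Big/\binom nt.$$
There are $\Delta m$ $a$-flags with $|C\cap T|=i$. By \eqref{ext}, each of them shares both $C$ and $T$ with $(1+o(1))\Delta m/(\binom ti\binom nt)$ $a$-flags, itself included. These pairs have equal centers and can be subtracted. Altogether,
$$\mathbb E\,2\rho(\ff)\le\Big(\lambda(\lambda-1)c_j^2+\lambda\big(c_j^2-\kappa_j+o(1)\big)\Big)\frac{m^2}{\binom nt}=\Big(c_j^2-\frac{\kappa_j}\lambda+o(1)\Big)\frac{(\lambda m)^2}{\binom nt}.$$

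Conditioning on an event of probability $1-o(1)$ increases this expectation by a factor of at most $1+o(1)$. So some outcome satisfies the same bound and has $|\ff|\sim\lambda m$. If $\ell\le|\ff|$, we finish by Claim~\ref{mono}(i). Otherwise, we add the $o(\lambda m)$ missing sets using Claim~\ref{mono}(ii).
\end{proof}

For $j\le k-2$, the upper bound in Theorem~\ref{thmmain} follows from Lemma~\ref{constr} with $\lambda=\lceil\ell/m_j\rceil$. For $j=k-1$, it is Claim~\ref{mono}(i). This completes the proof.

\section{Proof of Theorem \ref{thmwin}}\label{sec4}

Part (i) is Lemma~\ref{constr} with a sufficiently large constant $\lambda$.

\subsection{Part (ii)}

Assume that $\gamma(\ell)\le c_j^2+o(1)$ along a sequence of values of $n$. We keep the notation of Section~\ref{sec32} and put $\mu=c_j\ell/\binom nt$. For each fixed large $K$ and all large $n$ in the sequence, \eqref{first} and \eqref{second} show that $\sum_Td^*(T)=(1+O(1/K))c_j\ell$, and that every term in the chain \eqref{second} equals $(1+O(1/K))c_j\ell\mu$. We draw two conclusions.

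First, all but $O(\ell/K)$ members of $\ff$ are good and have exactly $c_j$ closed $t$-sets. Second,
$$\sum_T(d^*(T)-\mu)^2=O(\ell\mu/K),\qquad\sum_Td^*(T)\big(d(T)-d^*(T)\big)=O(\ell\mu/K).$$
Hence the family $\cE=\{T\in\binom{[n]}t:d^*(T)<\mu/2\}$ satisfies
\begin{equation}\label{exc}
|\cE|=O(n^t/K),\qquad\sum_{T\notin\cE}\big(d(T)-d^*(T)\big)=O(\ell/K).
\end{equation}

We use these conclusions with two different values of $K$. Fix $K_1$ so large that the first conclusion covers at least $\ell/2$ members. By Lemma~\ref{key} and Lemma~\ref{closure}(a), in each such $F$ we can choose sets $T\subset S\subset F$ and an element $x\in F\setminus T$ with
$$|T|=t,\qquad|S|=j+1,\qquad d(S)\le K_1^*,\qquad d(T)\le K_1^*\,d(T+x).$$

Now take $K=K_2\ge K_1^*$, and let $d^*$ and $\cE$ refer to this value. By the last inequality, $F$ is counted in $d(T)$ but not in $d^*(T)$. So, by \eqref{exc}, only $O(\ell/K_2)$ of our sets $F$ have $T\notin\cE$. Choosing $T$, then $S$, and then $F$, we see that at most $|\cE|\,n^{j+1-t}K_1^*$ of them have $T\in\cE$. Thus
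$$\frac\ell2\le O\left(\frac{\ell+K_1^*n^{j+1}}{K_2}\right).$$
Since $n^{j+1}/\ell$ is bounded, this fails for a large enough constant $K_2$.

\subsection{Part (iii)}

The upper bound is Lemma~\ref{constr} with $j=k-1$, where $i=t$ and $\kappa_j=(t+1)^2$. For the lower bound, we argue as Cherkashin and Shubin \cite{CS} did for $G(n,3,1)$.

The nonzero terms in \eqref{eig} have $s\ge h-t$. So $\theta_h>0$ for $h\le t$, while $\theta_{t+1}\sim-(t+1)\binom nb$ and $\theta_h=O(n^{b-1})$ for $h\ge t+2$. Thus $\theta_{t+1}$ is the least eigenvalue. Expanding the characteristic vector of a family in an eigenbasis, we get $2\rho(\ell)\ge\theta_0\ell^2/\binom nk+\theta_{t+1}\ell$. Therefore
$$\gamma(\ell)\ge\binom kt^2-\frac{(t+1)\binom nb\binom nt}{\ell}-o(1)=\binom kt^2-\frac{(t+1)^2}\lambda-o(1).$$

\section{Values of $\rho(\ell)$ near the threshold}\label{sec5}

\subsection{Proof of Theorem \ref{thmrem}}

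Let $|\ff|=\ell$. For any set $Z$, let $d'(Z)$ be the number of regular members in which $Z$ is closed. Call a regular $F$ {\it robust} if $d'(Z)>2k\,d(Z)/K$ for every $Z$ closed in $F$. At most $\sum_Z2k\,d(Z)/K=O(\ell/K)$ regular members are not robust.

\begin{Claim}\label{robust}
Let $Z$ be closed in a robust set, and let $Y$ be disjoint from $Z$ with $|Y|\le k$. Then more than $d(Z)/K$ members of $\ff$ contain $Z$ and avoid $Y$.
\end{Claim}

\begin{proof}
Consider the $d'(Z)$ members in which $Z$ is closed. If $y\in Y$ lies in one of them, then $d(Z+y)<d(Z)/K$. So at least $d'(Z)-k\,d(Z)/K>d(Z)/K$ of them avoid $Y$.
\end{proof}

Choose $K$ so that at most $\varepsilon\ell/2$ members of $\ff$ are not robust. Suppose that $F\in\ff$ meets a robust set $F'$ in a $t$-set $T$. Let $Z$ be the closure of $T$ in $F'$, and apply Claim~\ref{robust} with $Y=F\setminus T$. By Lemma~\ref{closure}(a) and \eqref{r2},
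$$\deg F>\frac{d(Z)}K\ge\frac{d(T)}{KK^*}\ge\frac\ell{K^2K^*|\partial^{(t)}(\ff)|}.$$
For $\delta=\varepsilon/(4K^2K^*)$, the assumption on $\rho(\ff)$ allows at most $\varepsilon\ell/2$ such sets $F$. Deleting them, together with the sets that are not robust, leaves the required $t$-avoiding family.

It follows that $\gamma(\ell)\ge2\delta$ whenever $(1-\varepsilon)\ell>\alpha$. On the other hand, if $\ell\le(1+o(1))\alpha$, then $\gamma(\ell)\to0$ by Claim~\ref{mono}(ii), since $\rho(\alpha)=0$. This proves the last assertion.

\subsection{Proof of Theorem \ref{thmnear}}

Here $b\ge t+1$. We need a stability statement. As in \cite{FF}, we prove it by counting the $b$-sets that belong to only one member and then comparing $t$-shadows.

\begin{Lemma}\label{stab}
Let $k\ge2t+2$, and let $\cG\subset\binom{[n]}k$ be $t$-avoiding with $|\cG|\sim\binom nb$. Then some $(t+1)$-set lies in all but $o(n^b)$ members of $\cG$.
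\end{Lemma}

\begin{proof}
We apply the definitions above to $\cG$, with $K\to\infty$ so slowly that $KK^*\ll n$. All but $o(n^b)$ members are robust. If $Z$ and $Z'$ are closed in robust sets, possibly the same one, then
\begin{equation}\label{not}
|Z\cap Z'|\ne t.
\end{equation}
Indeed, Claim~\ref{robust} gives a member $G\supset Z$ avoiding $Z'\setminus Z$, and then a member $G'\supset Z'$ avoiding $G\setminus Z'$. They satisfy $G\cap G'=Z\cap Z'$.

In particular, a robust set $F$ has no closed $t$-sets, so \eqref{star} holds trivially. By Lemma~\ref{closure}(a), its generating sets have at least $b$ elements. By Lemma~\ref{key} with $j=b$, it has a generating set of size exactly $b$.

Let $B$ be any generating $b$-set of $F$. We claim that $B$ lies in no other robust set $F'$. Otherwise, $|F\cap F'|=b+q$ with $0\le q\le t$. The sets $Z\cap F'$, where $Z$ is closed in $F$, form a closure system on $F\cap F'$. By \eqref{not}, it has no closed $t$-sets, and so satisfies \eqref{star}. By the minimality of $B$, no $v\in B$ lies in the closure of $B-v$. Apply Lemma~\ref{leaf} to this system with $P=\emptyset$. The role of $b$ is played by $b+q-t-1\ge q$, and we get
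$$\binom bt\le\binom{b+q-t-1}{b-t}\le\binom{b-1}{t-1},$$
a contradiction.

There are only $\binom nb$ sets of size $b$. So all but $o(n^b)$ robust sets $F$ have exactly one generating $b$-set $B$. For such $F$, call $C=F\setminus B$ its {\it center}, and take $x\in C$. For $v\in B$, the set $B-v+x$ is not generating, so its closure misses $v$. Thus Lemma~\ref{leaf} applies with $P=\{x\}$ and $X=C-x$. All $\binom b{t-1}$ of the $t$-sets it considers are non-closed, so its bound is attained. Hence $F-v$ is closed for all $v\in B$, and therefore every set between $C$ and $F$ is closed.

Let $F,F'$ have different centers $C,C'$. If $|F\cap F'|\ge t$, choose a $t$-set $T$ with $C\cap C'\subset T\subset F\cap F'$. Then $C\cup T$ and $C'\cup T$ violate \eqref{not}. Consequently, the families $\cR_C=\{F\setminus C:F\text{ has center }C\}$ have pairwise disjoint $t$-shadows. Put $\beta_C=|\cR_C|/\binom nb$. We have $\sum_C\beta_C=1-o(1)$, and \eqref{kk} gives $\sum_C\beta_C^{t/b}\le1$. So $\max_C\beta_C^{1-t/b}\ge1-o(1)$, as required.
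\end{proof}

The rest of the proof follows the final steps in \cite{KS}. Sets that meet the center are treated in a way similar to \cite{KR}. For $0\le s\le t$, put $D_s=\binom{n-k-t-1+s}{b-t+s}$, and write $D=D_0$.

Take all $k$-sets containing $[t+1]$, together with $r$ sets that avoid $[t+1]$ and share another $(t+1)$-set. This family shows that $\rho(\ell)\le r\binom ktD\ll\ell^2/n^t$.

Let $\ff$ be an optimal family of size $\ell$. By Theorem~\ref{thmrem} and Lemma~\ref{stab}, there is a $(t+1)$-set $C$ such that $\bb=\{F\in\ff:C\not\subset F\}$ has size $o(n^b)$. Call a $k$-set {\it missing} if it contains $C$ and is not in $\ff$. There are exactly $|\bb|-r\ge0$ missing sets.

\begin{Claim}\label{final}
We have $\rho(\ff)=\Omega(|\bb|D)$.
\end{Claim}

\begin{proof}
Let $\bb'$ consist of the members of $\bb$ with at most $D/2$ neighbors in $\ff\setminus\bb$. We may assume that $|\bb'|\ge|\bb|/2$.

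Take $F\in\bb'$ with $|F\cap C|=s$ and a $(t-s)$-set $J\subset F\setminus C$. Exactly $D_s\ge D$ of the $k$-sets containing $C$ meet $F$ in $(F\cap C)\cup J$, and at least half of them are missing. Hence, for each $s$, only $O(|\bb|/D_s)$ sets $J$ arise in this way. Every $t$-subset of $F$ contains such a set $J$, so
\begin{equation}\label{small}
|\partial^{(t)}(\bb')|\le\sum_{s=0}^tn^s\cdot O(|\bb|/D_s)=O(|\bb|/D).
\end{equation}

Suppose that $\bb'$ has a $t$-avoiding subfamily of size at least $|\bb'|/2$. Applying \eqref{ffshadow} to it and \eqref{kk} to its $b$-shadow, we get $|\partial^{(t)}(\bb')|=\Omega\big(n^t(|\bb|/n^b)^{t/b}\big)$. This contradicts \eqref{small}, because $|\bb|\ll n^b$ and $t<b$. So Theorem~\ref{thmrem} with $\varepsilon=1/2$ and \eqref{small} give
$$\rho(\bb')=\Omega\big(|\bb'|^2/|\partial^{(t)}(\bb')|\big)=\Omega(|\bb|D).$$
\end{proof}

Since $|\bb|\ge r$, Claim~\ref{final} gives $\rho(\ell)=\Theta(rn^{b-t})$. Combined with the upper bound, it also gives $|\bb|=O(r)$.

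Finally, let $r\ll n^{b-t}$, so that $|\bb|\ll D$. A set $F\in\bb$ with $|F\cap C|=s$ is adjacent to $\binom{k-s}{t-s}D_s\ge\binom ktD$ of the $k$-sets containing $C$. At most $|\bb|-r$ of them are missing. Therefore
$$\rho(\ff)\ge|\bb|\left(\binom ktD-|\bb|+r\right)=r\binom ktD+(|\bb|-r)\left(\binom ktD-|\bb|\right)\ge r\binom ktD.$$
This completes the proof of Theorem~\ref{thmnear}.

\end{document}
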